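\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Prime automorphism-invariant rings need not be self-injective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Er, Singh and Srivastava proved that prime right nonsingular right
automorphism-invariant rings are right self-injective. We determine what
happens without nonsingularity. A semiprime ring $R$ is shown to be right
automorphism-invariant if and only if its maximal right ring of quotients is
right self-injective and has all its units in $R$. If such a ring is prime, it
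is itself right self-injective as soon as its right singular ideal is nil or
has fewer than $2^{\aleph_0}$ elements. In general it is not: for each
$n\geq 2$ we construct a local prime right automorphism-invariant ring, of
right uniform dimension $n$ and cardinality $2^{\aleph_0}$, which is not right
self-injective. Neither the bound on $n$ nor the cardinality can be lowered.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

\noindent All rings are associative and have an identity, which is shared by
their subrings, and modules are unitary right modules. A module is
automorphism-invariant if each automorphism of its injective hull maps it into
itself, and a ring $R$ is right automorphism-invariant if $R_R$ is such a
module. The notion goes back to Dickson and Fuller \cite{DF} and, over
arbitrary rings, to Lee and Zhou \cite{LZ}. Er, Singh and Srivastava showed
that it is equivalent to pseudo-injectivity \cite[Theorem 16]{ESS}. They also
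proved that a prime right automorphism-invariant ring is right self-injective,
provided that it is right nonsingular \cite[Theorem 8]{ESS}.

The nonsingular case has since been completed by Tuganbaev
\cite[Theorem 1.2]{Tug}. A right nonsingular ring is right
automorphism-invariant exactly when it is the product of a regular right
self-injective ring and a strongly regular ring containing the units of its
maximal right ring of quotients. In particular, ``prime'' may be weakened to
``indecomposable'' in the theorem above \cite[Corollary 2.7]{Tug}. For an
arbitrary right automorphism-invariant ring $R$, Guil Asensio and Srivastava
showed that the Jacobson radical equals the right singular ideal \cite{GS1},
and that $R$ is right self-injective unless it maps onto the field $\F_2$
\cite{GS2}. Modulo its radical, $R$ is the product of a Boolean ring and a
regular right self-injective ring (\cite{GKS}, \cite{GQS}). These results leave
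two natural questions.\\

(Q1) What is the structure of a semiprime right automorphism-invariant ring
whose singular ideal need not vanish?\\

(Q2) Is every prime right automorphism-invariant ring right self-injective?\\

\noindent We answer both. Theorem \ref{structure} settles (Q1) by reducing
these rings to semiprime right self-injective rings and subrings of their
Boolean factor rings. From it we deduce that in \cite[Theorem 8]{ESS} the
singular ideal need only be assumed nil, or of cardinality less than
$2^{\aleph_0}$ (Corollary \ref{nil}). Our main result, Theorem \ref{counter},
gives a negative answer to (Q2), with examples of the least possible
cardinality and of every possible finite uniform dimension.

The examples lie inside the maximal ring of quotients of a twisted, infinite
version of the nilCoxeter algebra, for which see Fomin and Stanley \cite{FS}.
Prime rings with nonzero singular ideal have long been known \cite{Law1}. The
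closest precedent we know for our construction is the work of Brown and
Lawrence \cite{BrL} on when the maximal ring of quotients of a group algebra,
possibly a singular one, is self-injective. We claim no priority for the bare
existence of prime right self-injective rings with nonzero radical. What (Q2)
requires is control of the factor ring modulo the radical, and this is provided
by Theorem \ref{realize}.

We write $J(R)$ for the Jacobson radical, $Z(R_R)$ for the right singular ideal
and $E(M)$ for the injective hull of $M$. Regular means von Neumann regular. An
overring $Q$ of $R$ is a right ring of quotients of $R$ if, for all
$q,q'\in Q$ with $q'\neq0$, there is $r\in R$ with $qr\in R$ and $q'r\neq0$.
The maximal one is denoted by $Q(R)$ and is regarded as a submodule of
$E(R_R)$. Every nonzero ideal of $Q(R)$ meets $R$ nontrivially, so $Q(R)$ is
prime or semiprime whenever $R$ is. We will use the following known facts.

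\begin{itemize}
\item[(F1)] If $S$ is the endomorphism ring of an injective module, then $J(S)$
consists of the endomorphisms with essential kernel, and $S/J(S)$ is regular
and right self-injective \cite[Theorem 13.1]{Lam}.
\item[(F2)] A regular right self-injective ring is a product $B\times C$, where
$B$ is Boolean and every element of $C$ is a sum of two units. Either factor
may be zero. This is \cite[Theorem 2.1]{GQS}, which rests on work of Khurana
and Srivastava \cite{KS}.
\item[(F3)] Let $E=E(R_R)$. Then $Q(R)$ is right self-injective if and only if
$Q(R)=E$, if and only if no nonzero endomorphism of $E$ vanishes on $R$. In
that case the endomorphisms of $E_R$ are the left multiplications by elements
of $Q(R)$. A right ring of quotients of $R$ which is right self-injective
coincides with $Q(R)$. See \cite[Section 4.3]{Lambek} and
\cite[Section 13]{Lam}.
\end{itemize}

\section{A structure theorem for semiprime automorphism-invariant rings}

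For a ring $S$, let $N(S)$ be the ideal generated by all $x-x^2$ with $x\in S$.
Thus $S/N(S)$ is the largest Boolean factor ring of $S$. We begin with a
convenient form of (F2).

\begin{lemma}\label{units}
Let $S$ be the endomorphism ring of an injective module. Then
$J(S)\subseteq N(S)$, every unit of $S$ lies in $1+N(S)$, and $N(S)$ is the set
of all sums of two units.
\end{lemma}

\emph{Proof.} If $u$ is a unit, then $1-u=u^{-1}(u-u^2)\in N(S)$. Taking $u=-1$
gives $2\in N(S)$, so every sum of two units lies in $N(S)$.

By (F1) and (F2), write $S/J(S)=B\times C$, and let $K$ be the kernel of
$S\rightarrow B$. It contains both $J(S)$ and $N(S)$. If $c=c_1+c_2$ with
$c_1,c_2$ units of $C$, then $(0,c)=(1,c_1)+(1,c_2)$. An element which is
invertible modulo $J(S)$ is invertible, so every element of $K$ is a sum of two
units of $S$. Hence $K=N(S)$, and the lemma follows. \qed

\begin{theorem}\label{structure}
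The following are equivalent for a semiprime ring $R$ with $Q=Q(R)$:
\begin{itemize}
\item[(i)] $R$ is right automorphism-invariant.
\item[(ii)] $Q$ is right self-injective and $R$ contains every unit of $Q$.
\item[(iii)] $Q$ is right self-injective and $R$ contains $N(Q)$.
\end{itemize}
When these conditions hold, $Z(R_R)=J(Q)$.
\end{theorem}

\emph{Proof.} $(i)\Rightarrow(ii)$ Put $E=E(R_R)$ and $S=\End(E_R)$. If
$j\in J(S)$, then $1+j$ is an automorphism, and hence $j(R)\subseteq R$. By
injectivity, every element of $E$ has the form $s(1)$ with $s\in S$.

Let $f\in S$ vanish on $R$. Then $f\in J(S)$ by (F1). For $s\in S$ we have
$fs\in J(S)$, so $fs(1)\in R$. Thus $f(E)$ is a right ideal of $R$. For
$s,s'\in S$, the $R$-linearity of $fs$ gives
\[
fs(1)\cdot fs'(1)=fs\bigl(fs'(1)\bigr)=f\bigl(sfs'(1)\bigr)=0,
\]
because $sfs'\in J(S)$ maps $1$ into $R$. So $f(E)^2=0$, and $f=0$ as $R$ is
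semiprime. By (F3), $Q=E$ is right self-injective. Left multiplication by a
unit $u$ of $Q$ is an automorphism of $E$, so $u=u\cdot1\in R$.

$(ii)\Rightarrow(i)$ By (F3), $E(R_R)=Q$, and its automorphisms are the left
multiplications by units of $Q$. These units belong to $R$.

The equivalence of $(ii)$ and $(iii)$ follows from Lemma \ref{units}, applied
to $Q\cong\End(Q_Q)$. Finally, (F1) and (F3) give $Z(R_R)=R\cap J(Q)$, and
$J(Q)\subseteq N(Q)\subseteq R$. \qed

\begin{corollary}\label{prime}
The prime right automorphism-invariant rings are exactly the rings $R$ with
$N(Q)\subseteq R\subseteq Q$, where $Q$ is a prime right self-injective ring
having $R$ as a subring. For any such pair, $Q=Q(R)=E(R_R)$. In particular, $R$
is right self-injective if and only if $R=Q$.
\end{corollary}

\emph{Proof.} Every prime right automorphism-invariant ring has this form by
Theorem \ref{structure}. Conversely, take such a pair. If $N(Q)=0$, then $Q$ is
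a prime Boolean ring, so $R=Q=\F_2$. Otherwise $aN(Q)b\neq0$ for all nonzero
$a,b\in Q$. This shows that $R$ is prime. Since $qN(Q)\subseteq R$ for each
$q\in Q$, it also shows that $Q$ is a right ring of quotients of $R$. Now apply
(F3) and Theorem \ref{structure}. \qed\\

Semiprimeness cannot be omitted from Theorem \ref{structure}.

\begin{example}
Let $T=\prod_{i\geq0}\F_2$, and define $\phi:T\rightarrow T$ by
$\phi(t_0,t_1,\dots)=(t_0,t_0,t_1,\dots)$. Let $R=T\oplus xT$, where $x^2=0$
and $tx=x\phi(t)$. As $T$ is self-injective, $E=\Hom_T(R_T,T_T)$ is an
injective right $R$-module. Identifying $h\in E$ with $(h(x),h(1))$, we have
$E=T\oplus T$ and
\[
(a,b)(t+xt')=(a\phi(t),\,at'+bt).
\]
Identify $R$ with $(1,0)R=\phi(T)\oplus T$. This submodule is essential because
$(a,b)x=(0,a)$, so $E=E(R_R)$.

An automorphism $g$ of $E$ restricts to a $T$-automorphism of $Ex=0\oplus T$,
which must be the identity since $T$ is Boolean. Then $g(1,0)x=(0,1)$, so
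$g(1,0)=(1,b)\in R$ for some $b$. Hence $R$ is right automorphism-invariant.
However, $(a,b)\mapsto(0,(a_0+a_1,0,0,\dots))$ is a nonzero endomorphism of $E$
vanishing on $R$. By (F3), $Q(R)$ is not right self-injective.
\end{example}

\section{Automorphism-invariant rings with a small singular ideal}

In this section we show that the singular ideal of a semiprime right
automorphism-invariant ring is either zero or large. The device of summing
along a chain of annihilators is a classical one; compare Lawrence's work on
countable self-injective rings \cite{Law2}.

\begin{lemma}\label{step}
Let $Q$ be a semiprime right self-injective ring, and let $b\in J(Q)$ and
$c\in Q$ satisfy $bQc\neq0$. Then there are $b'\in Qb$ and $g\in Q$ with
$b'g=0$ and $b'Q\,bgc\neq0$.
\end{lemma}

\emph{Proof.} Put $I=QcQ$. The right ideal $bI$ is nonzero, so its square is
nonzero. Hence $b'=bxb\neq0$ for some $x\in I$. By (F1) the right annihilator
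of $bx$ is essential, so there is $y\in Q$ with $b'y\neq0$ and $bxb'y=0$. Since
$b'y\in I$, semiprimeness gives $b'yI\neq0$. Choose $z\in Q$ with
$h=b'yzc\neq0$, and set $g=xbyz$. Then $bg=b'yz$, whence $b'g=bxb'yz=0$ and
$bgc=h$. Finally, $h\in b'Q$ and $hQh\neq0$, so $b'Qh\neq0$. \qed

\begin{theorem}\label{large}
Let $R$ be a semiprime right automorphism-invariant ring with $Z(R_R)\neq0$.
Then the following hold:
\begin{itemize}
\item[(i)] $Z(R_R)$ has at least $2^{\aleph_0}$ elements.
\item[(ii)] $Z(R_R)$ is not nil.
\end{itemize}
\end{theorem}

\emph{Proof.} By Theorem \ref{structure}, $Q=Q(R)$ is a semiprime right
self-injective ring and $Z(R_R)=J(Q)$. Start with $0\neq b_1\in J(Q)$ and
$c_0=1$. Applying Lemma \ref{step} successively to the pairs $(b_n,c_{n-1})$,
we obtain elements with
\[
b_{n+1}\in Qb_n,\qquad b_{n+1}g_n=0,\qquad c_n=b_ng_nc_{n-1},\qquad
b_{n+1}Qc_n\neq0
\]
for all $n\geq1$. In particular, $c_n\neq0$ and $b_ng_n\neq0$. Let $F_n$ be the
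right annihilator of $b_n$ in $Q$. Then $F_1$ is essential,
$F_n\subseteq F_{n+1}$ and $g_n\in F_{n+1}$.

Let $(a_n)$ be any sequence in $Q$. For $y\in\bigcup_nF_n$ the sum
$\sum_na_nb_ny$ is finite, so self-injectivity provides $q\in Q$ with
\[
qy=\sum_{n\geq1}a_nb_ny\qquad\text{for all }y\in\textstyle\bigcup_nF_n.
\]
Since $qF_1=0$, we have $q\in J(Q)$.

$(i)$ Suppose that $q$ and $q'$ come from two sequences of zeros and ones which
first differ in position $n$. Then $(q-q')g_n=\pm b_ng_n\neq0$. So distinct
sequences give distinct elements of $J(Q)$.

$(ii)$ Take $a_n=g_{n+1}$. Since $g_{i+1}\in F_{n+1}$ for $i<n$, we have
\[
qF_n\subseteq F_{n+1}\qquad\text{and}\qquad
qg_nc_{n-1}\in g_{n+1}c_n+F_{n+1}.
\]
By induction, $q^{n-1}g_1\in g_nc_{n-1}+F_n$. Therefore
$b_nq^{n-1}g_1=c_n\neq0$ for every $n$, and $q$ is not nilpotent. \qed\\

The case $Z(R_R)=0$ of the next corollary is \cite[Theorem 8]{ESS}.

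\begin{corollary}\label{nil}
Let $R$ be a prime right automorphism-invariant ring. If $Z(R_R)$ is nil, or
has fewer than $2^{\aleph_0}$ elements, then $R$ is regular and right
self-injective.
\end{corollary}

\emph{Proof.} By Theorems \ref{structure} and \ref{large}, $Q=Q(R)$ is right
self-injective with $J(Q)=0$, and so it is regular. As $Q$ is prime, (F2) shows
that either $Q=\F_2$ or every element of $Q$ is a sum of two units. Since $R$
contains the units of $Q$, we get $R=Q$ in both cases. \qed

\section{Prime self-injective rings with nonzero radical}

By Corollary \ref{prime}, a negative answer to (Q2) amounts to a prime right
self-injective ring with a Boolean factor ring of more than two elements. This
section supplies such rings.

Let $W_n$ be the group of permutations of the positive integers which fix all
integers greater than $n$, and let $W=\bigcup_{n\geq1}W_n$. Write $\ell(w)$ for
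the length of $w$, that is, its number of inversions. Let $s_i$ be the
transposition $(i,i+1)$, and let $\omega_n\in W_n$ reverse $1,\dots,n$. We need
the following standard properties; see \cite[Sections 1.4, 1.5, 2.3, 2.4]{BB}.
\begin{itemize}
\item[(W1)] Each $w$ is a product of $\ell(w)$ of the $s_i$. Moreover,
$\ell(s_iw)=\ell(w)\pm1$ and $\ell(vw)\leq\ell(v)+\ell(w)$.
\item[(W2)] $\omega_n$ is the only element of maximal length in $W_n$, and
$\ell(x)+\ell(x^{-1}\omega_n)=\ell(\omega_n)$ for all $x\in W_n$.
\item[(W3)] If $w\in W$ and $\ell(s_iw)<\ell(w)$ for all $i<n$, then
$w=\omega_nv$ with $\ell(w)=\ell(\omega_n)+\ell(v)$.
\end{itemize}

For the rest of this section, fix a nonzero regular right self-injective ring
$T$ and an automorphism $\sigma$ of $T$. Let $A=A(T,\sigma)$ be the free left
$T$-module with basis $\{u_w:w\in W\}$, and define, for $\alpha,\beta\in T$,
\[
(\alpha u_v)(\beta u_w)=
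\begin{cases}
\alpha\,\sigma^{\ell(v)}(\beta)\,u_{vw}&\text{if }\ell(vw)=\ell(v)+\ell(w),\\
0&\text{otherwise.}
\end{cases}
\]
By (W1), both bracketings of $(\alpha u_v)(\beta u_w)(\gamma u_x)$ vanish
unless $\ell(vwx)=\ell(v)+\ell(w)+\ell(x)$, in which case both equal
$\alpha\sigma^{\ell(v)}(\beta)\sigma^{\ell(v)+\ell(w)}(\gamma)u_{vwx}$. So $A$
is a ring, and it contains $T=Tu_{\mathrm{id}}$ as a subring. The $u_w$ also
form a basis of $A_T$. We write elements of $A$ as $a=\sum a_wu_w$, and call
$\{w:a_w\neq0\}$ the support of $a$. Put
\[
A_n=\bigoplus_{w\in W_n}Tu_w,\qquad z_n=u_{\omega_n},\qquad E=E(A_A).
\]

\begin{lemma}\label{top}
The following hold for every $n\geq1$:
\begin{itemize}
\item[(i)] If $a\in A_n$, $x\in W_n$, and $a_w=0$ whenever $\ell(w)<\ell(x)$,
then $au_{x^{-1}\omega_n}=a_xz_n$.
\item[(ii)] $Tz_m\subseteq z_nA$ for all $m\geq n$.
\item[(iii)] If $q\in E$ and $qz_n=0$, then $q\in\sum_{i<n}Eu_{s_i}$.
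\end{itemize}
\end{lemma}

\emph{Proof.} $(i)$ By (W2), $u_xu_{x^{-1}\omega_n}=z_n$. Suppose that
$w\in W_n$, $\ell(w)\geq\ell(x)$ and $u_wu_{x^{-1}\omega_n}\neq0$. Then
$wx^{-1}\omega_n\in W_n$ has length at least $\ell(\omega_n)$, which forces
$w=x$.

$(ii)$ Applying $(i)$ in $A_m$ to $a=z_n$ and $x=\omega_n$ gives $z_m\in z_nA$.
Also $Tz_n=z_nT$.

$(iii)$ We may assume $n\geq2$, as $z_1=1$. Define
$\theta:A\rightarrow A^{n-1}$ by $\theta(a)=(u_{s_i}a)_{i<n}$. We have
\[
u_{s_i}a=\sum_{\ell(s_iw)>\ell(w)}\sigma(a_w)u_{s_iw}.
\]
So if $\theta(a)=0$, then every $w$ in the support of $a$ satisfies the
hypothesis of (W3), and hence $a\in z_nA$ and $qa=0$. Therefore
$\theta(a)\mapsto qa$ is a well-defined homomorphism $\theta(A)\rightarrow E$.
It extends to $A^{n-1}$. If $q_i$ is the image of the $i$th basis vector under
the extension, evaluation at $\theta(1)$ gives $q=\sum_{i<n}q_iu_{s_i}$. \qed

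\begin{lemma}\label{constant}
For every $q\in E$ there are $c\in T$ and an essential right ideal $D$ of $T$
such that, for each $t\in D$, we have $(q-c)tz_n=0$ for all sufficiently
large $n$.
\end{lemma}

\emph{Proof.} Let
\[
\Gamma=\{(\alpha,\beta)\in T\oplus T:(q\alpha-\beta)z_n=0\text{ for some }n\}.
\]
By Lemma \ref{top} $(ii)$, the equality $(q\alpha-\beta)z_n=0$ implies
$(q\alpha-\beta)Tz_m=0$ for all $m\geq n$. Hence $\Gamma$ is a right
$T$-submodule. If $(0,\beta)\in\Gamma$, then $\beta z_n=0$, so $\beta=0$. Thus
$\Gamma$ is the graph of a homomorphism from a right ideal $D$ of $T$ into $T$.
As $T$ is right self-injective, this homomorphism is left multiplication by
some $c\in T$.

It remains to show that $D$ is essential. Let $0\neq t\in T$. There is $r\in A$
with $tr\neq0$ and $qtr\in A$: take $r=1$ if $qt=0$, and otherwise choose $r$
with $0\neq qtr\in A$. Put $a=tr$ and $b=qa$, and choose $n$ with
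$a,b\in A_n$. Let $x$ have minimal length subject to $(a_x,b_x)\neq(0,0)$.
Multiplying $qa=b$ on the right by $u_{x^{-1}\omega_n}$, we get
$qa_xz_n=b_xz_n$ from Lemma \ref{top} $(i)$. So $(a_x,b_x)$ is a nonzero
element of the graph $\Gamma$, and $0\neq a_x=tr_x\in tT\cap D$. \qed

\begin{theorem}\label{realize}
The ring $Q=Q(A(T,\sigma))$ has the following properties:
\begin{itemize}
\item[(i)] $Q$ is right self-injective.
\item[(ii)] $Q=T\oplus J(Q)$ as an additive group, and $J(Q)\neq0$. In
particular, $Q/J(Q)\cong T$.
\item[(iii)] $Q$ is prime, provided that, for all nonzero $\alpha,\beta\in T$,
\begin{equation}\tag{$*$}
\alpha\,T\,\sigma^d(\beta)\neq0\quad\text{for infinitely many }d\geq0.
\end{equation}
\end{itemize}
\end{theorem}

\emph{Proof.} $(i)$ For $d\geq0$ put
\[
E_d=A+\sum_{\ell(w)=d}Eu_w.
\]
These are right $T$-submodules of $E$, and
$E=E_0\supseteq E_1\supseteq\cdots$ by (W1). We claim that each $E/E_d$ is a
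singular $T$-module.

Let $q\in E$, and take $c$ and $D$ from Lemma \ref{constant}. For $t\in D$,
Lemma \ref{top} $(iii)$ gives $qt=ct+(q-c)t\in E_1$. Hence, if $\ell(w)=d$,
\[
qu_w\,\sigma^{-d}(D)=qDu_w\subseteq E_1u_w\subseteq E_{d+1}.
\]
Since $\sigma^{-d}(D)$ is essential in $T_T$, the module $E_d/E_{d+1}$ is
generated by singular elements, and so is singular. The ring $T$ is right
nonsingular, so its singular right modules are closed under extensions
\cite[Chapter 1]{Good}. This proves the claim.

Suppose now that a nonzero $f\in\End(E_A)$ vanishes on $A$. As $A$ is essential
in $E$, there is $q\in E$ with $0\neq f(q)\in A$. Choose $d$ greater than the
length of every element in the support of $f(q)$. By the claim, the right ideal
$\{t\in T:qt\in E_d\}$ is essential. The module $A_T$ is free, hence
nonsingular, so this right ideal contains some $t$ with $a=f(q)t\neq0$. All
elements in the support of $a$ still have length less than $d$. On the other
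hand, $qt\in E_d$ and $f(A)=0$, so
\[
a=f(qt)=\sum_{w\in F}p_wu_w,
\]
where $p_w\in E$ and $F$ is a finite set of permutations of length $d$.

Choose $n$ such that $W_n$ contains $F$ and the support of $a$, and let $x$
have minimal length in that support. By Lemma \ref{top} $(i)$, we have
$au_{x^{-1}\omega_n}=a_xz_n\neq0$, while $u_wu_{x^{-1}\omega_n}=0$ for all
$w\in F$. This contradicts the last display. By (F3), $Q=E$ is right
self-injective.

$(ii)$ By (F1) and (F3), an element of $Q$ lies in $J(Q)$ exactly when its
right annihilator in $A$ is essential. Let $q\in Q$, take $c$ and $D$ from
Lemma \ref{constant}, and let $I$ be a nonzero right ideal of $A$. By Lemma
\ref{top} $(i)$, $I$ contains $\alpha z_n$ for some $0\neq\alpha\in T$ and some
$n\geq2$. Choose $t\in T$ with $0\neq\alpha t\in D$. By Lemma \ref{top} $(ii)$,
$\alpha tz_m$ is a nonzero element of $I$ for all $m\geq n$. For large $m$ it
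is annihilated by $q-c$. Hence $q-c\in J(Q)$, and $Q=T+J(Q)$.

The ideal $T\cap J(Q)$ of the regular ring $T$ contains no nonzero idempotent,
so it is zero. Finally, in the notation above,
$u_{s_1}\alpha z_n=\sigma(\alpha)u_{s_1}z_n=0$. As $I$ was arbitrary,
$u_{s_1}\in J(Q)$.

$(iii)$ It is enough to show that $A$ is prime. Let $a,b\in A_n$ be nonzero,
and fix $x_0,y_0\in W_n$ with $a_{x_0}\neq0$ and $b_{y_0}\neq0$. By $(*)$,
there are $d\geq n^2+\ell(x_0)$ and $t\in T$ with
\[
\gamma=a_{x_0}\,\sigma^{\ell(x_0)}(t)\,\sigma^d(b_{y_0})\neq0.
\]
Let $v\in W$ interchange $i$ and $n+i$ for $1\leq i\leq n$, and permute the
integers greater than $2n$ with exactly $d-\ell(x_0)-n^2$ inversions. Then
$\ell(v)=d-\ell(x_0)$. For $x,y\in W_n$ and $1\leq i\leq n$ we have
\[
xvy(i)=n+y(i),\qquad xvy(n+i)=x(i),
\]
and $xvy$ agrees with $v$ beyond $2n$. So $xvy$ determines $x$ and $y$, and
counting inversions gives $\ell(xvy)=\ell(x)+\ell(v)+\ell(y)$. It follows that
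the coefficient of $u_{x_0vy_0}$ in $a(tu_v)b$ is $\gamma$. Therefore
$aAb\neq0$. \qed

\section{Prime automorphism-invariant rings which are not self-injective}

We can now answer (Q2).

\begin{theorem}\label{counter}
There exist prime right automorphism-invariant rings $R$ which are not right
self-injective. More precisely:
\begin{itemize}
\item[(i)] For every integer $n\geq2$ there is such a ring which is local, has
right uniform dimension $n$, and has cardinality $2^{\aleph_0}$.
\item[(ii)] For every nonzero Boolean ring $B$ there is such a ring with
$R/J(R)\cong B$.
\end{itemize}
No such ring is right uniform or has cardinality less than $2^{\aleph_0}$.
\end{theorem}

\emph{Proof.} Suppose that $T$ is a self-injective Boolean ring, $\sigma$ is an
automorphism of $T$ satisfying $(*)$, and $B$ is a proper subring of $T$. Put
\[
A=A(T,\sigma),\qquad Q=Q(A),\qquad R=B\oplus J(Q).
\]
By Theorem \ref{realize}, $Q$ is prime and right self-injective, and $R$ is a
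proper subring of $Q$. Since $Q/J(Q)\cong T$ is Boolean, we have
$N(Q)\subseteq J(Q)\subseteq R$. By Corollary \ref{prime}, $R$ is prime and
right automorphism-invariant, but not right self-injective. The set $1+J(Q)$ is
a group contained in $R$, so $J(Q)\subseteq J(R)$. Equality holds because
$R/J(Q)\cong B$ has zero radical. It remains to choose $T$, $\sigma$ and $B$.

$(i)$ Take $T=\F_2^n$, let $\sigma$ permute the coordinates cyclically, and let
$B=\{0,1\}$. Some power of $\sigma$ carries any given coordinate to any other,
and $\sigma^n=1$, so $(*)$ holds. The ring $R$ is local, since
$R/J(R)\cong\F_2$.

Let $e_1,\dots,e_n$ be the primitive idempotents of $T$. Then
$E(R_R)=Q=e_1Q\oplus\dots\oplus e_nQ$. By (F3), the injective $R$-module $e_iQ$
has endomorphism ring $e_iQe_i$, which modulo its radical is $\F_2$. So each
$e_iQ$ is indecomposable, hence uniform, and $R_R$ has uniform dimension $n$.

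The ring $A$ is countable. As $Q$ is a right ring of quotients of $A$, an
element $q\in Q$ is determined by the set $\{(a,b)\in A\times A:qa=b\}$. Thus
$|R|\leq2^{\aleph_0}$, and Corollary \ref{nil} gives equality.

$(ii)$ By Stone's theorem, $B$ is a subring of the ring of all subsets of a
nonempty set $X$. Replacing $X$ by two disjoint copies of itself, we may assume
$|X|\geq2$. Give $X$ the discrete topology and $Y=X^{\mathbb Z}$ the product
topology, and let $T$ be the Boolean ring of regular open subsets of $Y$. It is
complete, and complete Boolean rings are self-injective (\cite{BL}; see also
\cite[Sections 2.4, 4.3]{Lambek}).

Let $\sigma$ be induced by the shift of $Y$. A basic open set restricts only
finitely many coordinates. So for any nonempty open sets $U$ and $V$, we have
$U\cap\sigma^d(V)\neq\emptyset$ for all large $d$, and $(*)$ holds. The map
$C\mapsto\{y\in Y:y_0\in C\}$ embeds $B$ as a subring of $T$. This subring is
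proper, as it does not contain $\{y\in Y:y_1=x\}$ for $x\in X$.

For the last assertion, let $R$ be any prime right automorphism-invariant ring.
If $|R|<2^{\aleph_0}$, then $R$ is right self-injective by Corollary \ref{nil}.
If $R_R$ is uniform, then $Q=Q(R)\cong\End(E(R_R))$ is local, so $Q/N(Q)$ has
at most two elements, and $R=Q$ by Theorem \ref{structure}. (The uniform case
also follows from \cite{LZ}.) \qed\\

Combining the case $n=2$ with \cite[Theorem 16]{ESS}, we obtain the following.

\begin{corollary}
There is a local prime right pseudo-injective ring $R$ which has index two in
$E(R_R)$, and so is not right self-injective.
\end{corollary}

\begin{remark}
All our hypotheses are one-sided, as in \cite{ESS}. We do not know whether a
prime ring which is both left and right automorphism-invariant must be
self-injective.
\end{remark}

\end{document}
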